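\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\lap}{\triangle}
\newcommand{\HZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{The Degrees of Isospectrality of the Hodge Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two closed Riemannian $n$-manifolds can have the same spectrum on $p$-forms for some degrees $p$ and not for others. Miatello and Rossetti asked whether every subset of $\{0,\dots,n\}$ is the set of isospectral degrees of some pair. We study this question by smearing the heat traces of the de Rham complex with isometries, and we turn linear combinations of smeared traces into differences of heat traces of connected manifolds. For $n\ge 13$, every subset that omits at least eight degrees occurs. For $n\geq4$, every subset invariant under $p\mapsto n-p$ occurs for orientable manifolds, unless its complement is a single orbit of this involution. In even dimensions this is a complete answer for orientable manifolds with equal Euler characteristics.
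\end{abstract}

\tableofcontents

\section{Introduction}

The de Rham complex of a closed Riemannian $n$-manifold carries $n+1$ Laplacians $\lap_0,\dots,\lap_n$, and their spectra are related. The alternating sum of their heat traces is the Euler characteristic \cite{McKean-Singer}, and on an orientable manifold the Hodge star identifies $\lap_p$ with $\lap_{n-p}$. To measure how independent the spectra are otherwise, one attaches to two such manifolds the sets
\begin{equation*}
I(M,M')=\{p:\ \lap_p^M\text{ and }\lap_p^{M'}\text{ are isospectral}\},\qquad J(M,M')=\{0,\dots,n\}\setminus I(M,M').
\end{equation*}
Miatello and Rossetti \cite[Remark 5.10]{Miatello-Rossetti} recorded as an open question whether every subset of $\{0,\dots,n\}$ has the form $I(M,M')$. The two relations above exclude some subsets for elementary reasons (Proposition \ref{constraints}). The substance of the question is whether anything else is excluded.

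Heat traces in different degrees are also compared in the work of Floricel, Ghorbanpour and Khalkhali \cite{FGK}. They smear the heat trace on one forms with an endomorphism $A$ of the cotangent bundle and compare it with the trace on functions smeared with $\tr(A)$. The leading terms cancel, and the next term is their Ricci functional:
\begin{equation}\label{ricci}
\Tr\big(\tr(A)e^{-t\lap_0}\big)-\Tr\big(Ae^{-t\lap_1}\big)=\mathcal{R}ic(A)\,t^{1-\frac n2}+O(t^{2-\frac n2}).
\end{equation}
Our construction resembles theirs in two respects. The first is that the smearing operator can be chosen to force cancellations between degrees. The second is that a Weyl factor enters the de Rham complex only through a weight, which is different on forms of different types.

We smear with isometries, and treat all degrees at once by means of the heat polynomial
\begin{equation*}
\HZ_F(g)=\sum_p x^p\,\Tr\big(g^*e^{-t\lap_p}\big),\qquad \HZ_F=\HZ_F({\rm id}).
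\end{equation*}
Let $\Phi$ be a rational linear combination of the $\HZ_F(g)$, where the $g$ commute and satisfy $g^6=1$. We construct a hyperbolic surface $S$ and two connected quotients $M_\pm$ of $S\times F$ such that (Proposition \ref{realization})
\begin{equation*}
\HZ_{M_+}-\HZ_{M_-}=(1+x)^2\,\zeta(t)\,\Phi,\qquad \zeta\not\equiv0 .
\end{equation*}
The main result, Theorem \ref{maintheorem}, then produces pairs with
\begin{equation*}
\HZ_{M_+}-\HZ_{M_-}=Q(x)\,\zeta(t),\qquad \zeta\not\equiv0,
\end{equation*}
for an almost arbitrary polynomial $Q$. The isospectral degrees are the exponents missing from $Q$. This has the following consequences (Theorem \ref{sets}).
\begin{itemize}
\item For $n\geq 13$, every $J\subset\{0,\dots,n\}$ with at least eight elements equals $J(M,M')$ for some pair.
\item For $n\ge4$, every union of at least two orbits of $p\mapsto n-p$ equals $J(M,M')$ for some orientable pair. For even $n$ and orientable pairs with equal Euler characteristics, no other nonempty set occurs.
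\end{itemize}
The computations are collected in \S\ref{computation}.

A notable feature of the first statement is that it requires no symmetry of $J$. Flat tori supply only the polynomials needed for the second statement. The others come from a torus bundle whose Weyl factors are built from units of a real quadratic field and of a totally real cubic field.

Our answer does not cover every subset. It leaves undecided the nonsymmetric sets $J$ with $2\le |J|\le 7$ or with $n\le12$, and the sets $J=\{a,n-a\}$, except where Proposition \ref{constraints} excludes them. We also construct no pairs with different Euler characteristics. For $n\geq 13$, the undecided sets number $O(n^7)$ out of $2^{n+1}$.

Partial isospectrality on forms has been studied for four decades. Pairs obtained by Sunada's method \cite{Sunada} are isospectral in every degree. Gordon \cite{Gordon} found Heisenberg manifolds that are isospectral on functions and not on one forms, and Gornet \cite{Gornet} and Schueth \cite{Schueth} found continuous families with this property. Ikeda \cite{Ikeda} constructed, for each $k$, lens spaces that are isospectral for $p\le k$ and not for $p=k+1$. Further patterns among lens spaces were found by computer in \cite{Gornet-McGowan,Lauret}. For spherical space forms, isospectrality in degrees $p-1$ and $p+1$ implies it in degree $p$ \cite{LMR}. Pairs isospectral in the middle degree appear in \cite{Gordon-Rossetti}. The closest work is \cite{Miatello-Rossetti}, where the traces of the holonomy on exterior powers give flat pairs that are isospectral in various special sets of degrees. Each of these constructions yields particular sets, and we know of none that prescribes the set. Our use of traces on exterior powers follows \cite{Miatello-Rossetti}. Making two groups elementwise conjugate inside a large finite group is a device from \cite{Sunada}; here conjugacy is made to fail on a prescribed set of elements. The Fourier decomposition in \S\ref{fourier} is the one used for functions on Sol manifolds in \cite{BDV}, and the twisted differential appearing there is Witten's \cite{Witten}.

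\section{Smeared heat traces on Riemannian manifolds}

This section collects the standard facts that we need. All manifolds are closed and connected unless stated otherwise, and spectra are counted with multiplicity, including the eigenvalue zero.

\subsection{The heat polynomial of the de Rham complex}

\begin{definition}
The heat polynomial of an isometry $g$ of a Riemannian manifold $X$ is
\begin{equation*}
\HZ_X(g)=\sum_{p=0}^{\dim X}x^p\,\Tr\big(g^*e^{-t\lap_p}\big),\qquad t>0 .
\end{equation*}
\end{definition}

A spectrum is determined by its heat trace. Hence $p\in I(M,M')$ if and only if the coefficient of $x^p$ in $\HZ_M-\HZ_{M'}$ vanishes for all $t$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $\HZ_X(g)$ depends only on the conjugacy class of $g$ in the isometry group, and $\HZ_X(g^{-1})=\HZ_X(g)$.
\item[(ii)] $\HZ_{X\times X'}(g,g')=\HZ_X(g)\,\HZ_{X'}(g')$.
\item[(iii)] If a finite group $G$ acts freely and isometrically on $X$, then $\HZ_{X/G}=|G|^{-1}\sum_{g\in G}\HZ_X(g)$.
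\item[(iv)] The value of $\HZ_X(g)$ at $x=-1$ is the Lefschetz number of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
An isometry acts orthogonally on each real eigenspace, which gives (i). The eigenforms of a product are spanned by products of eigenforms, which gives (ii). For (iii), the operator $|G|^{-1}\sum_g g^*$ is the projection onto the invariant forms. For (iv), the operator $d+d^*$ commutes with $g^*$ and identifies the even and odd parts of every nonzero eigenspace, so only harmonic forms contribute.
\end{proof}

\subsection{Constraints on the isospectral degrees}

We call a subset of $\{0,\dots,n\}$ symmetric if it is invariant under $p\mapsto n-p$. An orbit is a set $\{a,n-a\}$, with $a=n/2$ allowed.

\begin{proposition}\label{constraints}
Let $M$ and $M'$ have dimension $n$, and put $J=J(M,M')$.
\begin{enumerate}
\item[(i)] $J\neq\{0\}$. If $\chi(M)=\chi(M')$, then $|J|\ne1$.
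\item[(ii)] If $M$ and $M'$ are orientable, then $J$ is symmetric. If in addition $n$ is even and $\chi(M)=\chi(M')$, then $J$ is not a single orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\HZ_M-\HZ_{M'}=\sum_p\delta_p(t)x^p$. By Lemma \ref{basic}(iv),
\begin{equation*}
\sum_{p\in J}(-1)^p\delta_p(t)=\chi(M)-\chi(M').
\end{equation*}
If $J=\{a\}$, then $\delta_a$ is the constant $\pm(\chi(M)-\chi(M'))$, and this constant must be nonzero. The case $a=0$ is impossible, because $\delta_0(t)\to0$ as $t\to\infty$. In the orientable case the Hodge star gives $\delta_p=\delta_{n-p}$. If $n$ is even and $J=\{a,n-a\}$, the left hand side is therefore a nonzero multiple of $\delta_a$, and the Euler characteristics differ.
\end{proof}

\subsection{Flat tori and surfaces}

On a flat torus the left hand side of \eqref{ricci} vanishes identically when $A$ is parallel. The next lemma is the analogue for isometries, in all degrees.

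\begin{lemma}\label{flat}
Let $T$ be a flat torus of dimension $m$.
\begin{enumerate}
\item[(i)] If $g$ is a linear isometry of $T$ without the eigenvalue $1$, then $\HZ_T(g)=\det(1+xg)$.
\item[(ii)] If $g$ is a translation, then $\HZ_T(g)=(1+x)^m\,\Tr(g^*e^{-t\lap_0})$, and the last factor is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Every form is a sum of functions times parallel forms, and the Laplacian acts on the functions. Thus $\HZ_T(g)=\det(1+x\,dg)\Tr(g^*e^{-t\lap_0})$. In case (i), $g$ permutes the characters of $T$ and fixes only the trivial one, so the scalar trace is $1$. In any case the scalar trace is $\int k_t(gy,y)\,dy$, where $k_t>0$ is the heat kernel.
\end{proof}

\begin{lemma}\label{surface}
Let $g$ be an orientation preserving isometry without fixed points of an oriented surface $S$. Then
\begin{equation*}
\HZ_S(g)=(1+x)^2z_g(t),\qquad z_g(t)=\Tr(g^*e^{-t\lap_0}),
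\end{equation*}
and
\begin{equation}\label{displacement}
\lim_{t\to0^+}-4t\log z_g(t)=\min_{y\in S}d(y,gy)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Hodge star commutes with $g^*$, so the coefficient of $x^2$ is $z_g$. The Lefschetz number of $g$ is zero, so the coefficient of $x$ is $2z_g$. Varadhan's formula \cite[Theorem 5.2.1]{Hsu} states that on a closed manifold $-4t\log k_t(y,y')\to d(y,y')^2$ uniformly in $y,y'$. Applied to $z_g=\int_Sk_t(gy,y)\,dy$, it gives \eqref{displacement}.
\end{proof}

\section{Isospectral degrees for twisted products}

We first realize combinations of heat polynomials by pairs of connected manifolds. We then introduce the torus bundle that supplies the nonsymmetric combinations, and state the main theorem.

\subsection{Two actions on a hyperbolic surface}

\begin{definition}
A smearing group of $F$ is a finite abelian group $\Gamma$ of isometries of $F$ with $\gamma^6=1$ for all $\gamma\in\Gamma$. We denote by $V(F,\Gamma)$ the $\Q$-linear span of the $\HZ_F(\gamma)$, $\gamma\in\Gamma$.
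\end{definition}

The action of $\Gamma$ need not be free. By Lemma \ref{basic}(ii),
\begin{equation}\label{product}
V(F,\Gamma)\cdot V(F',\Gamma')\subset V(F\times F',\Gamma\times\Gamma').
\end{equation}

\begin{lemma}\label{embeddings}
Let $G=(\Z/6)^r$, $r\ge1$, be written multiplicatively, with basis $a_1,\dots,a_r$. Given signs $\varepsilon_1,\dots,\varepsilon_r$, put
\begin{equation*}
A_+=\{a_j,a_j^{-1}:\varepsilon_j=1\},\qquad A_-=\{a_j,a_j^{-1}:\varepsilon_j=-1\}.
\end{equation*}
There are a finite group $W$, injective homomorphisms $\iota_\pm:G\to W$, and elements $h,h'\in W\setminus\{1\}$ with the following properties, where $\sim$ denotes conjugacy in $W$.
\begin{enumerate}
\item[(i)] If $g\notin A_+\cup A_-$, then $\iota_+(g)\sim\iota_-(g)$.
\item[(ii)] If $g\in A_+$, then $\iota_+(g)\sim h$ and $\iota_-(g)\sim h'$.
\item[(iii)] If $g\in A_-$, then $\iota_+(g)\sim h'$ and $\iota_-(g)\sim h$.
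\item[(iv)] $h'$ is conjugate to neither $h$ nor $h^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=2r+1$, and consider the functions
\begin{equation*}
\psi_\pm=|G|\,\big(m\mathbf 1_{\{1\}}+\mathbf 1_{A_\pm}\big)
\end{equation*}
on $G$. The inner product of $\psi_\pm$ with a character $\xi$ of $G$ is
\begin{equation*}
m+\sum_{j:\,\varepsilon_j=\pm1}2\,\Re\,\xi(a_j).
\end{equation*}
This is a positive integer, since $\xi(a_j)$ is a sixth root of unity. Hence $\psi_\pm$ is the character of a representation $\iota_\pm$ by diagonal matrices of size $N=m|G|$. It contains every character of $G$, so it is faithful.

Let $W$ be the group of $N\times N$ monomial matrices whose nonzero entries are sixth roots of unity. The traces of the powers $0,1,\dots,5$ of a diagonal element of $W$ determine its eigenvalues with multiplicity, and therefore its conjugacy class in $W$.

Suppose that $g^k\in A_+\cup A_-$. Then $g^k$ has order $6$, so $k\equiv\pm1\pmod 6$ and $g\in A_+\cup A_-$. Thus, for $g\notin A_+\cup A_-$, we have $\psi_+(g^k)=\psi_-(g^k)$ for all $k$. This proves (i).

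For $g\in A_+$, the traces of the powers $0,\dots,5$ of $\iota_+(g)$ and of $\iota_-(g)$ are, respectively,
\begin{equation*}
|G|\,(m,1,0,0,0,1)\qquad\text{and}\qquad |G|\,(m,0,0,0,0,0).
\end{equation*}
For $g\in A_-$ the two lists are exchanged. Name the two matrices $\iota_\pm(a_1)$ so that $h$ has the first list and $h'$ has the second. Then (ii) and (iii) hold, and neither matrix is the identity. Finally $\tr\,h=\tr\,h^{-1}=|G|$ and $\tr\,h'=0$, which gives (iv).
\end{proof}

\begin{lemma}\label{action}
Let $W$ be a finite group, and let $h,h'\in W\setminus\{1\}$, with $h'$ conjugate to neither $h$ nor $h^{-1}$. Then $W$ acts freely, by orientation preserving isometries, on an oriented hyperbolic surface $S$ on which $z_h(t)>z_{h'}(t)$ for all small $t$.
\end{lemma}

\begin{proof}
Choose generators $h_1=h,h_2,\dots,h_q$ of $W$, with $q\ge2$. Let $\Sigma$ be an oriented surface of genus $q$, and let $\alpha_i,\beta_i$ be standard generators of its fundamental group. The assignment $\alpha_i\mapsto h_i$, $\beta_i\mapsto1$ defines a surjection $\pi_1\Sigma\to W$. Let $S$ be the corresponding regular cover.

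Complete the simple curve $\alpha_1$ to a pants decomposition of $\Sigma$. Choose a hyperbolic metric in which $\alpha_1$ has length $1/2$ and the other pants curves have length $1$. On a closed hyperbolic surface, primitive closed geodesics of length at most $1$ are simple, and distinct ones are disjoint \cite[Chapter 4]{Buser}. Every such geodesic of $\Sigma$ is therefore a pants curve. So $\alpha_1$ and its reverse are the only closed geodesics of length at most $1/2$.

Lift the metric to $S$. A lift of $\alpha_1$ shows that $\min_yd(y,hy)\le1/2$. A path from $y$ to $h'y$ projects to a loop whose image in $W$ is conjugate to $h'$. This loop is not contractible, and it is not freely homotopic to $\alpha_1^{\pm1}$, so its length exceeds $1/2$. By compactness $\min_yd(y,h'y)>1/2$, and the claim follows from \eqref{displacement}.
\end{proof}

\begin{proposition}\label{realization}
Let $\Gamma$ be a smearing group of $F$, and let $\Phi\in V(F,\Gamma)$ be nonzero. Then there are a hyperbolic surface $S$ and two quotients $M_\pm$ of $S\times F$, by free isometric actions of a finite group, such that
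\begin{equation*}
\HZ_{M_+}-\HZ_{M_-}=(1+x)^2\,\zeta(t)\,\Phi,
\end{equation*}
where $\zeta(t)>0$ for small $t$. If $F$ is oriented and $\Gamma$ preserves the orientation, then $M_\pm$ are orientable.
\end{proposition}

\begin{proof}
A positive integer multiple of $\Phi$ can be written as $\sum_{j=1}^r\varepsilon_j\HZ_F(\gamma_j)$, with $\varepsilon_j=\pm1$ and with repetitions allowed among the $\gamma_j\in\Gamma$. Take $G,W,\iota_\pm,h,h'$ from Lemma \ref{embeddings} and $S$ from Lemma \ref{action}. Since $\Gamma$ is abelian and $\gamma_j^6=1$, there is a homomorphism $\pi:G\to\Gamma$ with $\pi(a_j)=\gamma_j$. Let $M_\pm$ be the quotient of $S\times F$ by the action
\begin{equation*}
g\cdot(y,f)=\big(\iota_\pm(g)y,\ \pi(g)f\big).
\end{equation*}
The action is free because it is free on $S$. The assertion on orientability is clear. By Lemmas \ref{basic}, \ref{embeddings} and \ref{surface},
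\begin{align*}
\HZ_{M_+}-\HZ_{M_-}
&=\frac1{|G|}\sum_{g\in G}\big(\HZ_S(\iota_+(g))-\HZ_S(\iota_-(g))\big)\,\HZ_F(\pi(g))\\
&=\frac1{|G|}\big(\HZ_S(h)-\HZ_S(h')\big)\sum_{j=1}^r\varepsilon_j\big(\HZ_F(\gamma_j)+\HZ_F(\gamma_j^{-1})\big)\\
&=\frac2{|G|}\,(1+x)^2\,(z_h-z_{h'})\sum_{j=1}^r\varepsilon_j\HZ_F(\gamma_j).
\end{align*}
So $\zeta$ is a positive multiple of $z_h-z_{h'}$.
\end{proof}

\subsection{A torus bundle with five Weyl factors}\label{bundle}

Let $\varphi$ be a root of $X^2-X-1$, and let $\eta$ be a root of the irreducible polynomial $f(X)=X^3+X^2-2X-1$. The values of $f$ at $-2,-1,0,1,2$ are $-1,1,-1,-1,7$. Hence $\eta$ and $1+\eta$ are units, and all three roots of $f$ are real. We order the embeddings $\sigma_1,\sigma_2$ of $\Z[\varphi]$ and $\sigma_3,\sigma_4,\sigma_5$ of $\Z[\eta]$ so that
\begin{equation}\label{roots}
\sigma_1(\varphi)>0>\sigma_2(\varphi),\qquad -2<\sigma_3(\eta)<-1<\sigma_4(\eta)<0,\qquad 1<\sigma_5(\eta)<2 .
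\end{equation}
Together they embed the ring $\mathcal O=\Z[\varphi]\times\Z[\eta]$ as a lattice in $\R^5$. A unit $u$ of $\mathcal O$ acts on the torus $T^5=\R^5/\mathcal O$ by $y_i\mapsto\sigma_i(u)y_i$. We write ${\rm sgn}(u)\in\{\pm1\}^5$ for the vector of signs of the $\sigma_i(u)$.

In Euclidean space $\R^4$, consider the lattice $\Lambda$ of integer vectors whose four coordinates have the same parity. It has the basis
\begin{equation*}
b_0=(1,-1,-1,-1),\quad b_1=(0,2,0,0),\quad b_2=(0,0,2,0),\quad b_3=(0,0,0,2).
\end{equation*}
Define a homomorphism $\rho$ from $\Lambda$ to the units of $\mathcal O$ by
\begin{equation*}
\rho(b_0)=(\varphi^2,\eta^2),\quad \rho(b_1)=(\varphi^3,1),\quad \rho(b_2)=(1,\eta^3),\quad \rho(b_3)=(1,(1+\eta)^3).
\end{equation*}
Let $\ell_i$ be the linear function on $\R^4$ with $\ell_i(w)=\log|\sigma_i(\rho(w))|$ for $w\in\Lambda$. Units have norm $\pm1$, so
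\begin{equation}\label{unimodular}
\ell_1+\ell_2=0,\qquad \ell_3+\ell_4+\ell_5=0 .
\end{equation}
We give the noncompact manifold $\widetilde Y=\R^4\times T^5$, with coordinates $(v,y)$, the metric
\begin{equation*}
|dv|^2+\sum_{i=1}^5e^{-2\ell_i(v)}dy_i^2 .
\end{equation*}
It is locally homogeneous, because the maps $(v,y_i)\mapsto(v+v',e^{\ell_i(v')}y_i+y_i')$ are isometries of the universal cover. For $w\in\Lambda$ and a unit $\kappa=(\pm1,\pm1)$ of $\mathcal O$, the map
\begin{equation*}
\gamma_{w,\kappa}(v,y)=\big(v+w,\ \kappa\rho(w)\,y\big)
\end{equation*}
is an isometry of $\widetilde Y$. These isometries commute.

\begin{definition}
The manifold $Y$ is the quotient of $\widetilde Y$ by the group of all $\gamma_{w,1}$ with $w\in6\Lambda$. We denote by $\Gamma_Y$ the group of isometries of $Y$ induced by the $\gamma_{w,\kappa}$.
\end{definition}

Thus $Y$ is a closed $9$-manifold, fibred over the flat torus $B=\R^4/6\Lambda$, and $\Gamma_Y$ is a smearing group. The following proposition is proved in \S\ref{fourier}.

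\begin{proposition}\label{monomials}
There is a positive function $\vartheta(t)$ such that
\begin{equation*}
(1+x)^4\,\vartheta(t)\,x^j\in V(Y,\Gamma_Y)\qquad\text{for }j=0,2,3,5 .
\end{equation*}
\end{proposition}

\subsection{Prescribing the isospectral degrees}

We can now state the main result.

\begin{theorem}\label{maintheorem}
Let $Q\in\Q[x]$ be a nonzero polynomial of degree at most $n$ that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $n\ge4$, $x^nQ(1/x)=Q(x)$, and $(1+x)^2$ divides $Q$.
\item[(b)] $n\ge13$, and $(1+x)^7$ divides $Q$.
\end{enumerate}
Then there are closed, connected, locally homogeneous $n$-manifolds $M_\pm$, with a common finite Riemannian cover and with Euler characteristic zero, such that
\begin{equation*}
\HZ_{M_+}-\HZ_{M_-}=Q(x)\,\zeta(t),
\end{equation*}
where $\zeta(t)>0$ for small $t$. In case (a) they can be taken orientable and locally isometric to $\mathbb H^2\times\R^{n-2}$.
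\end{theorem}

\begin{theorem}\label{sets}
Let $J\subset\{0,\dots,n\}$.
\begin{enumerate}
\item[(i)] If $n\ge13$ and $|J|\ge8$, then $J=J(M,M')$ for some closed connected $n$-manifolds $M,M'$.
\item[(ii)] If $n\ge4$ and $J$ is a union of at least two orbits, then $J=J(M,M')$ for some closed connected orientable $n$-manifolds $M,M'$.
\item[(iii)] Let $n\ge4$ be even. Then $J=J(M,M')$ for some closed connected orientable $n$-manifolds with $\chi(M)=\chi(M')$ if and only if $J$ is symmetric and is not a single orbit.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $I_0$ be any nonempty finite set of nonnegative integers, and let $n\ge2\max I_0+4$. By (ii), there are orientable $n$-manifolds which, among the degrees $p\le n/2$, are isospectral exactly for $p\in I_0$. So no implication holds between isospectrality in different fixed degrees once the dimension is large. In particular, the implication proved in \cite{LMR} for spherical space forms does not extend to locally symmetric spaces in general.
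\end{remark}

\begin{remark}
In dimension four, the polynomials $x(1+x)^2$, $(1-x^2)^2$ and $(1+x)(1+x^3)$ give pairs whose isospectral degrees are $\{0,4\}$, $\{1,3\}$ and $\{2\}$. In any dimension $n\geq13$, the polynomial $(1+x)^7$ gives a pair that is isospectral exactly in the degrees $8,\dots,n$.
\end{remark}

\section{Computation of the heat polynomials}\label{computation}

In this section we compute the smeared traces on $Y$ and then prove the two theorems.

\subsection{Fourier decomposition on the torus bundle}\label{fourier}

Let $\mathcal C\subset\Lambda$ be the set of the eight vectors $(1,\pm1,\pm1,\pm1)$. These are the sums of $b_0$ and a subset of $\{b_1,b_2,b_3\}$.

\begin{lemma}\label{units}
\begin{enumerate}
\item[(i)] The map $(w,\kappa)\mapsto{\rm sgn}(\kappa\rho(w))$ is a bijection from $\mathcal C\times\{\pm1\}^2$ to $\{\pm1\}^5$.
\item[(ii)] If $w\in\mathcal C+6\Lambda$, then $\sigma_i(\kappa\rho(w))\ne1$ for all $i$ and $\kappa$.
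\end{enumerate}
\end{lemma}

\begin{proof}
All signs of $\rho(b_0)$ are positive. By \eqref{roots}, the sign vectors of $\rho(b_1)$ and $(-1,1)$ are
\begin{equation*}
(+,-,+,+,+),\qquad(-,-,+,+,+),
\end{equation*}
and those of $\rho(b_3)$, $\rho(b_2)$ and $(1,-1)$ are
\begin{equation*}
(+,+,-,+,+),\qquad(+,+,-,-,+),\qquad(+,+,-,-,-).
\end{equation*}
These five vectors form a basis of the group $\{\pm1\}^5$, which proves (i).

For (ii), write $w=\sum w_ib_i$, so that $w_0\equiv1\pmod 6$. Then
\begin{equation*}
\rho(w)=\big(\varphi^{2w_0+3w_1},\ \eta^{2w_0+3w_2}(1+\eta)^{3w_3}\big).
\end{equation*}
The exponents of $\varphi$ and $\eta$ are congruent to $2$ modulo $3$, so they are nonzero. The first component is therefore not $\pm1$. By \eqref{roots}, the vectors $(\log|\sigma_i(\eta)|)_{i=3,4,5}$ and $(\log|\sigma_i(1+\eta)|)_{i=3,4,5}$ have the signs $(+,-,+)$ and $(-,-,+)$. They are thus linearly independent, and the second component is not $\pm1$ either. Each $\sigma_i$ is injective on its own factor of $\mathcal O$, and (ii) follows.
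\end{proof}

For $K\subset\{1,\dots,5\}$ and $s\in\{\pm1\}^5$, put $\ell_K=\sum_{i\in K}\ell_i$ and $s_K=\prod_{i\in K}s_i$. The form $d\ell_K$ is parallel on $B$.

\begin{lemma}\label{trace}
There is a positive function $\vartheta(t)$ such that, for all $w\in\mathcal C$ and all $\kappa$,
\begin{equation}\label{traceformula}
\HZ_Y(\gamma_{w,\kappa})=(1+x)^4\,\vartheta(t)\sum_{K\subset\{1,\dots,5\}}s_K\,x^{|K|}\,e^{-t|d\ell_K|^2},\qquad s={\rm sgn}(\kappa\rho(w)).
\end{equation}
\end{lemma}

\begin{proof}
We regard complex valued forms on $Y$ as $6\Lambda$-invariant forms on $\widetilde Y$, and expand them in Fourier series along $T^5$. The group $6\Lambda$ permutes the characters of $T^5$ through $\rho$. For each orbit $O$, let $\mathcal H_O$ be the space of $L^2$ forms on $Y$ whose Fourier coefficients vanish outside $O$. The space of all $L^2$ forms is the orthogonal sum of the $\mathcal H_O$. The projections onto these subspaces preserve smoothness. They commute with $d$ and $d^*$, since the translations of $T^5$ are isometries of $\widetilde Y$. Hence the heat operator preserves every $\mathcal H_O$.

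The operator $\gamma_{w,\kappa}^*$ permutes the $\mathcal H_O$, so only the orbits that it fixes contribute to the trace. If it fixes the orbit of a nontrivial character, then that character is fixed by $\kappa\rho(w')$ for some $w'\in w+6\Lambda$. The diagonal matrix of this unit then has the eigenvalue $1$, contrary to Lemma \ref{units}(ii). So only the space $\mathcal H_0$ of the trivial character contributes.

The forms $\omega_i=e^{-\ell_i(v)}dy_i$ are orthonormal, and
\begin{equation*}
\gamma_{w',\kappa'}^*\,\omega_i={\rm sgn}(\kappa'\rho(w'))_i\;\omega_i
\end{equation*}
for all $w'\in\Lambda$ and all $\kappa'$. For $w'\in6\Lambda$ the unit $\rho(w')$ is a square, so the $\omega_i$ descend to $Y$. Put $\omega_K=\bigwedge_{i\in K}\omega_i$. By \eqref{unimodular} the fibres have constant volume. Up to a constant factor in the inner product, we therefore have the orthogonal decomposition
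\begin{equation*}
\mathcal H_0=\bigoplus_KL^2\Omega(B)\wedge\omega_K,\qquad d(\beta\wedge\omega_K)=(d\beta-d\ell_K\wedge\beta)\wedge\omega_K .
\end{equation*}
In the summand indexed by $K$, the differential acts on a Fourier mode of $B$ with frequency $\xi$ as exterior multiplication by $i\xi-d\ell_K$. The Laplacian acts on this mode as the scalar
\begin{equation*}
|i\xi-d\ell_K|^2=|\xi|^2+|d\ell_K|^2 .
\end{equation*}
On the same summand, $\gamma^*_{w,\kappa}$ is $s_K$ times the pullback by the translation $v\mapsto v+w$ of $B$. Lemma \ref{flat}(ii) now gives \eqref{traceformula}, where $\vartheta$ is the smeared scalar heat trace of this translation.

It remains to see that $\vartheta$ does not depend on $w$. The sign changes of the last three coordinates preserve $6\Lambda$, so they are isometries of $B$. They act transitively on $\mathcal C$. The eight translations are thus conjugate, and Lemma \ref{basic}(i) applies.
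\end{proof}

\begin{proof}[Proof of Proposition \ref{monomials}]
Fix $K$. Multiply \eqref{traceformula} by $s_K$ and average over the $32$ pairs $(w,\kappa)$. By Lemma \ref{units}(i) and the orthogonality of the characters of $\{\pm1\}^5$, we obtain
\begin{equation*}
(1+x)^4\,\vartheta(t)\,x^{|K|}e^{-t|d\ell_K|^2}\in V(Y,\Gamma_Y).
\end{equation*}
By \eqref{unimodular}, $\ell_K=0$ when $K$ is $\emptyset$, $\{1,2\}$, $\{3,4,5\}$ or $\{1,\dots,5\}$.
\end{proof}

\subsection{Proof of the main results}

For $k\geq1$, let $\mathcal P_k$ be the space of polynomials $P\in\Q[x]$ with $x^{2k}P(1/x)=P(x)$. It has dimension $k+1$, and the polynomials $x^j(1+x^2)^{k-j}$, $0\le j\le k$, form a basis.

Let $E=\mathbb C/\Z[e^{2\pi i/3}]$, and let $\Gamma_E$ be its group of six rotations. By Lemma \ref{flat}(i), the rotations of orders $3$ and $6$ have the heat polynomials $1-x+x^2$ and $1+x+x^2$. Hence $x$ and $1+x^2$ belong to $V(E,\Gamma_E)$, and \eqref{product} gives
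\begin{equation}\label{elliptic}
\mathcal P_k\subset V(E^k,\Gamma_E^k).
\end{equation}
Let $C$ be a circle, and let $\Gamma_C$ be generated by a rotation of order $6$. By Lemma \ref{flat}(ii), there is a positive function $\vartheta_C$ with
\begin{equation}\label{circle}
(1+x)\,\vartheta_C(t)\in V(C,\Gamma_C).
\end{equation}

\begin{lemma}\label{span}
The sum $\mathcal P_k+x^2\mathcal P_k+x^3\mathcal P_k+x^5\mathcal P_k$ is the space of all rational polynomials of degree at most $2k+5$.
\end{lemma}

\begin{proof}
Suppose that $P_1=xP_2$ with $P_1,P_2\in\mathcal P_k$. Replacing $x$ by $1/x$ gives $P_1=x^{-1}P_2$, so $P_1=P_2=0$. By counting dimensions, $\mathcal P_k\oplus x\mathcal P_k$ is the space of all polynomials of degree at most $2k+1$. Our sum therefore contains $x^2,\dots,x^{2k+3}$. Modulo these monomials, its elements
\begin{equation*}
(1+x^2)^k,\qquad x(1+x^2)^{k-1},\qquad x^6(1+x^2)^{k-1},\qquad x^5(1+x^2)^k
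\end{equation*}
are equal to $1$, $x$, $x^{2k+4}$ and $x^{2k+5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
In case (a), write $n=2+2k+e$ with $k\ge1$ and $e\in\{0,1\}$. The quotient $Q_1=Q/(1+x)^2$ satisfies $x^{n-2}Q_1(1/x)=Q_1(x)$. For odd $n$ this forces $Q_1(-1)=0$. For either parity we obtain $Q=(1+x)^{2+e}P$ with $P\in\mathcal P_k$. Take $F=E^k\times C^e$ with the product smearing group $\Gamma$, which preserves the orientation. By \eqref{product}, \eqref{elliptic} and \eqref{circle},
\begin{equation*}
\Phi=(1+x)^e\,\vartheta_C^{\,e}\,P\in V(F,\Gamma).
\end{equation*}

In case (b), write $n=11+2k+e$ with $k\ge1$ and $e\in\{0,1\}$. Then $Q=(1+x)^{6+e}R$, where $\deg R\le2k+5$. Take $F=Y\times E^k\times C^e$ with the product smearing group $\Gamma$. By Proposition \ref{monomials}, Lemma \ref{span} and the same three formulas,
\begin{equation*}
\Phi=(1+x)^{4+e}\,\vartheta\,\vartheta_C^{\,e}\,R\in V(F,\Gamma).
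\end{equation*}

In both cases $\dim F=n-2$, and $(1+x)^2\Phi$ is $Q(x)$ times a positive function of $t$. Proposition \ref{realization} gives the required manifolds. They are finitely covered by $S\times F$, which is locally homogeneous. Their Euler characteristics vanish because $F$ has a torus factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
For the manifolds of Theorem \ref{maintheorem}, the set $J(M_+,M_-)$ consists of the exponents that occur in $Q$. It is therefore enough to find an admissible $Q$ whose set of exponents is exactly $J$.

For (i), take
\begin{equation*}
Q(x)=\sum_{p\in J}c_p(-x)^p,\qquad c_p=\prod_{q\in J,\ q\ne p}\frac1{p-q}.
\end{equation*}
Every $c_p$ is nonzero. By Lagrange interpolation, $\sum_{p\in J}c_pu(p)=0$ for every polynomial $u$ of degree at most $|J|-2$. Hence
\begin{equation*}
Q^{(j)}(-1)=(-1)^j\sum_{p\in J}c_p\,p(p-1)\cdots(p-j+1)=0,\qquad 0\le j\le|J|-2 .
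\end{equation*}
Since $|J|\ge8$, the polynomial $(1+x)^7$ divides $Q$.

For (ii), consider
\begin{equation*}
Q(x)=\sum_{a\in J,\ a\le n/2}c_a\,(x^a+x^{n-a}).
\end{equation*}
If $n$ is even, then $Q(-1)=2\sum(-1)^ac_a$ and $Q'(-1)=-\frac n2Q(-1)$. If $n$ is odd, then $Q(-1)=0$ and $Q'(-1)=\sum(-1)^a(n-2a)c_a$. In either case, divisibility by $(1+x)^2$ is a single linear equation in at least two unknowns $c_a$, and all its coefficients are nonzero. It has a rational solution in which every $c_a$ is nonzero.

The pairs just constructed have Euler characteristic zero, and $J=\emptyset$ is realized by $M=M'$. Together with Proposition \ref{constraints}(ii), this proves (iii).
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BDV} A.~V. Bolsinov, H.~R. Dullin and A.~P. Veselov, \emph{Spectra of Sol-manifolds: arithmetic and quantum monodromy}, Comm. Math. Phys. \textbf{264} (2006), 583--611.

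\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{FGK} R. Floricel, A. Ghorbanpour and M. Khalkhali, \emph{The Ricci curvature in noncommutative geometry}, J. Noncommut. Geom. \textbf{13} (2019), 269--296.

\bibitem{Gordon} C.~S. Gordon, \emph{Riemannian manifolds isospectral on functions but not on 1-forms}, J. Differential Geom. \textbf{24} (1986), 79--96.

\bibitem{Gordon-Rossetti} C.~S. Gordon and J.~P. Rossetti, \emph{Boundary volume and length spectra of Riemannian manifolds: what the middle degree Hodge spectrum doesn't reveal}, Ann. Inst. Fourier \textbf{53} (2003), 2297--2314.

\bibitem{Gornet} R. Gornet, \emph{Continuous families of Riemannian manifolds, isospectral on functions but not on 1-forms}, J. Geom. Anal. \textbf{10} (2000), 281--298.

\bibitem{Gornet-McGowan} R. Gornet and J. McGowan, \emph{Lens spaces, isospectral on forms but not on functions}, LMS J. Comput. Math. \textbf{9} (2006), 270--286, and corrigendum.

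\bibitem{Hsu} E.~P. Hsu, \emph{Stochastic analysis on manifolds}, Graduate Studies in Mathematics 38, Amer. Math. Soc., 2002.

\bibitem{Ikeda} A. Ikeda, \emph{Riemannian manifolds $p$-isospectral but not $(p+1)$-isospectral}, Geometry of manifolds (Matsumoto, 1988), Academic Press, 1989, 383--417.

\bibitem{Lauret} E.~A. Lauret, \emph{A computational study on lens spaces isospectral on forms}, Exp. Math. \textbf{30} (2021), 268--282.

\bibitem{LMR} E.~A. Lauret, R.~J. Miatello and J.~P. Rossetti, \emph{Representation equivalence and $p$-spectrum of constant curvature space forms}, J. Geom. Anal. \textbf{25} (2015), 564--591.

\bibitem{McKean-Singer} H.~P. McKean and I.~M. Singer, \emph{Curvature and the eigenvalues of the Laplacian}, J. Differential Geom. \textbf{1} (1967), 43--69.

\bibitem{Miatello-Rossetti} R.~J. Miatello and J.~P. Rossetti, \emph{Flat manifolds isospectral on $p$-forms}, J. Geom. Anal. \textbf{11} (2001), 649--667; arXiv:math/0303276.

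\bibitem{Schueth} D. Schueth, \emph{Continuous families of isospectral metrics on simply connected manifolds}, Ann. of Math. \textbf{149} (1999), 287--308.

\bibitem{Sunada} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem{Witten} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
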